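\documentclass[12pt,reqno]{amsart}
\usepackage{a4wide}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\sslash}{\mathbin{/\mkern-6mu/}}
\newcommand{\C}{\mathbb C}
\newcommand{\Pet}{\mathrm{Pet}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\diag}{\operatorname{diag}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}

\title[Normality of Peterson GIT quotients]
{A Short Proof of the Normality Criterion for Peterson GIT Quotients}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Ghosh and Pattanayak determined which GIT quotients of the Peterson variety
$\Pet_n$ by its one-dimensional torus are normal. We give a short proof of
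their criterion that assumes no results about $\Pet_n$. Non-normality is
detected by an explicit invariant rational function that is locally bounded
but not regular, and the same argument applies on and off the GIT walls. We
also recover their other two main theorems: the deep-chamber quotient is
$\mathbb P(1,2,\ldots,n-1)$, and a quotient is smooth exactly when $n\le3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $n\ge2$, and let $N$ be the nilpotent operator on $\C^n$ with $Ne_1=0$
and $Ne_{i+1}=e_i$. The Peterson variety $\Pet_n$ consists of the complete
flags $(V_i)$ in $\C^n$ with $NV_i\subseteq V_{i+1}$ for all $i<n$. It arose
in the work of Peterson, Kostant \cite{Kos} and Rietsch \cite{Riet} on quantum
cohomology. Kostant showed that it is in general not normal. Insko and Yong
\cite{IY} computed its singular locus and proved that it is a local complete
intersection. Their analysis has been extended to other Hessenberg varieties
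and other Lie types in \cite{AI,IPW}.

The one-parameter subgroup $\lambda(t)=\diag(t,t^2,\ldots,t^n)$ preserves
$\Pet_n$. Put $G_0=\lambda(\mathbb G_m)$. Throughout, $\chi$ is a regular
dominant character in the root lattice, that is,
$\chi=\sum\chi_i\epsilon_i$ with integers $\chi_1>\cdots>\chi_n$ of sum zero.
It defines a linearized ample line bundle $\mathcal L(\chi)$ and a quotient
\[
X_\chi:=(\Pet_n)^{ss}_{G_0}(\mathcal L(\chi))\sslash G_0 .
\]
For $1\le r\le n-1$, let $K_r$ be the set of simple roots other than
$\alpha_r$, and let $w_{K_r}=(r,\ldots,1,n,\ldots,r+1)$ be the longest element
of the corresponding parabolic subgroup of $S_n$. Set
\[
d_r(\chi):=\langle w_{K_r}(\chi),\lambda\rangle
=\sum_{i=1}^n w_{K_r}(i)\,\chi_i .
\]
The following three theorems are the main results of Ghosh and Pattanayak
\cite{GP}.

\medskip
\noindent\textbf{Theorem A} (see Theorem~\ref{thm:deep}).
\emph{If $d_r(\chi)<0$ for $1\le r\le n-1$, then every semistable point is
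stable and $X_\chi\cong\mathbb P(1,2,\ldots,n-1)$.}

\medskip
\noindent\textbf{Theorem B} (see Theorem~\ref{thm:normal}).
\emph{Let $n\ge4$. Then $X_\chi$ is normal if and only if $d_r(\chi)<0$ for
$2\le r\le n-2$. This holds if and only if every semistable point is a normal
point of $\Pet_n$.}

\medskip
\noindent\textbf{Theorem C} (see Theorem~\ref{thm:smooth}).
\emph{For every $\chi$, the variety $X_\chi$ is smooth exactly when $n\le3$.}

\medskip
Our purpose is to give a simpler proof of Theorem~B, the hardest of the three.
The only earlier proof we know is the one in \cite[Section~4]{GP}. It rests on
the Richardson stratification and on the two theorems of Insko and Yong, and it
establishes non-normality by two separate arguments. When $d_r(\chi)>0$, it
finds a stable non-normal point with trivial stabilizer and trivializes the
quotient map near that point. When $d_r(\chi)=0$, it classifies the orbits in a
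Richardson stratum, perturbs $\chi$, computes a fiber of the resulting
wall-crossing morphism, and applies Stein factorization.

We replace both arguments by one function. Identify $\C^n$ with $\C[z]/(z^n)$
and put $m=n-r$. For a general flag in $\Pet_n$, the space $V_r$ contains a
unique monic polynomial $z^m+c_1z^{m-1}+\cdots+c_m$, and
\[
h=c_1^m/c_m
\]
is a $G_0$-invariant rational function. Near a general point of the divisor
$V_r=\ker N^r$, the roots of this polynomial are, up to a common scale, close
to $n$-th roots of unity. It follows that $h$ is bounded there. For
$2\le r\le n-2$ its limit depends on which roots of unity occur, so $h$ is not
regular. If $d_r(\chi)\ge0$, such a function cannot exist when $X_\chi$ is
normal. For the converse we use Serre's criterion, as in \cite{GP}, and check
its hypotheses directly in a few lines.

Several ingredients come from earlier work. Factorizations of $z^n-q$ underlie
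Rietsch's description \cite{Riet} of the Peterson stratum attached to a
Grassmannian, and they appear again in \cite[Proposition~4.2]{GP}. Our identity
\eqref{eq:factor} is a deformation of these, valid along an open part of the
divisor and not only at its fixed point. The cells in Section~2 are those of
the paving in \cite{Tym}. The description of $\Pet_n$ by a section of a vector
bundle is the one used in \cite{AFZ}, and our smoothness test is a
coordinate-free form of the Jacobian computations in \cite{IY,AI}.
Theorems~A and~C are included because they need little extra work. Their proofs
follow \cite{GP}, except that a count of monomials replaces the theorems of
Luna and of Chevalley--Shephard--Todd.

Section~2 sets up the polynomial model and lists the general facts we use.
Section~3 treats stability and proves Theorem~A. Theorems~B and~C are proved in
Sections~4 and~5, and Section~6 contains an example and a corollary.

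\section{Notation and Preliminaries}

Let $G=\mathrm{GL}(n,\C)$, and let $B$ and $B^-$ be its upper and lower
triangular subgroups. We write $X=\Pet_n\subseteq G/B$, with the reduced
structure, and $X^{ss}$, $X^s$ for the semistable and stable loci of
$\mathcal L(\chi)$. The \emph{flag of an ordered basis} is the flag whose
$i$-th space is spanned by the first $i$ vectors. Limits are taken in the
classical topology. Other topological terms refer to the Zariski topology
unless we say otherwise. Recall that a locally closed subset of a variety has
the same closure in both topologies.

\subsection{The Peterson variety}

Identify $\C^n$ with $R=\C[z]/(z^n)$ by $e_i=z^{n-i}$, and let $R_{<k}$ be the
span of $1,z,\ldots,z^{k-1}$. Then $N$ is multiplication by $z$, and
$\lambda(t)$ sends $a(z)$ to $t^na(z/t)$. The $N$-stable subspaces are the
ideals $z^kR$. For $1\le r\le n-1$ put
\[
D_r=\{V\in X: V_r=z^{n-r}R\},\qquad
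D_r^\circ=D_r\setminus\bigcup_{j\ne r}D_j,\qquad
\Omega=X\setminus\bigcup_jD_j .
\]
These sets are $G_0$-stable. Taking the induced flags in $z^{n-r}R$ and
$R/z^{n-r}R$ gives $D_r\cong\Pet_r\times\Pet_{n-r}$.

For a unit $a\in R$, let $F(a)\in\Omega$ be the flag of the basis
$a,za,\ldots,z^{n-1}a$. Every $V\in\Omega$ has this form. Indeed, no $V_i$ with
$0<i<n$ is an ideal, so $V_{i+1}=V_i+zV_i$. If $a$ spans $V_1$, it follows that
$V_i=aR_{<i}$ for all $i$, and $V_n=R$ forces $a$ to be a unit. Normalizing
$a=1+a_1z+\cdots+a_{n-1}z^{n-1}$, we obtain
\begin{equation}\label{eq:big}
\Omega\cong\mathbb A^{n-1},\qquad
\lambda(t)\cdot(a_k)_k=(t^{-k}a_k)_k .
\end{equation}

Now apply this description to the quotients of consecutive ideals in a flag.
The flags that lie in $D_j$ exactly for $j$ in a given set $J$ then form an
affine space of dimension $n-1-|J|$. In particular, with $m=n-r$, the points of
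$D_r^\circ$ are the flags of the bases
\begin{equation}\label{eq:boundary}
\frac{z^m}{f},\ \frac{z^{m+1}}{f},\ \ldots,\ \frac{z^{n-1}}{f},\
g,\ zg,\ \ldots,\ z^{m-1}g,
\end{equation}
where $f\in R_{<r}$, $g\in R_{<m}$ and $f(0)=g(0)=1$.

Let $H\subseteq\mathfrak{gl}_n$ be the space of matrices that vanish below the
subdiagonal. The map
\[
\Phi:G\longrightarrow\mathfrak{gl}_n/H,\qquad
\gamma\longmapsto\gamma^{-1}N\gamma \bmod H,
\]
defines a section of the vector bundle $G\times^B(\mathfrak{gl}_n/H)$, whose
rank is $\dim G/B-(n-1)$. Its zero scheme $\mathcal X$ has support $X$.

\begin{lemma}\label{lem:irr}
The variety $X$ is irreducible of dimension $n-1$, and $\mathcal X$ is a local
complete intersection. Each $D_r$ is irreducible.
\end{lemma}

\begin{proof}
By the number of local equations, every component of $\mathcal X$ has dimension
at least $n-1$. The complement of $\Omega\cong\mathbb A^{n-1}$ has dimension
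$n-2$. So $\Omega$ is dense and $\mathcal X$ has the expected codimension. The
last claim follows from $D_r\cong\Pet_r\times\Pet_{n-r}$, where $\Pet_1$ is a
point.
\end{proof}

\subsection{Geometric Invariant Theory}

We use the following standard properties of the quotient map
$\pi:X^{ss}\to X_\chi$; see \cite[Chapters~0 and~1]{GIT} and
\cite[Chapter~3]{New}.
\begin{enumerate}
\item[(Q1)] The map $\pi$ is surjective. It sends closed $G_0$-stable sets to
closed sets, and disjoint closed $G_0$-stable sets to disjoint sets.
\item[(Q2)] If $O\subseteq X^s$ is open and $G_0$-stable, then $\pi(O)$ is open
in $X_\chi$ and is the geometric quotient $O/G_0$.
\item[(Q3)] If $X^{ss}$ is normal, so is $X_\chi$.
\end{enumerate}
A semistable point is \emph{polystable} if its orbit is closed in $X^{ss}$.
Stable points and semistable fixed points are polystable.

\subsection{The Hilbert--Mumford criterion}

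The bundle $\mathcal L(\chi)=G\times^B\C_{-\chi}$ embeds $G/B$ as the orbit of
the highest weight line in the irreducible representation of highest weight
$\chi$. The $G_0$-fixed points of $G/B$ are the flags $wB$ with $w\in S_n$, and
$\lambda$ acts on the line corresponding to $wB$ with weight
\[
\wt(wB)=\langle w(\chi),\lambda\rangle=\sum_i w(i)\chi_i .
\]
For $x\in X$, let $x_0$ and $x_\infty$ be the limits of $\lambda(t)x$ as
$t\to0$ and $t\to\infty$. They are fixed points, and their weights are the
least and greatest weights occurring in a vector that represents $x$. The
Hilbert--Mumford criterion \cite[Theorem~2.1]{GIT} therefore reads
\begin{equation}\label{eq:HM}
\begin{aligned}
x\in X^{ss}&\iff\wt(x_0)\le0\le\wt(x_\infty),\\
x\in X^{s}&\iff\wt(x_0)<0<\wt(x_\infty).
\end{aligned}
\end{equation}

\section{The GIT Quotient of the Peterson Variety}

\subsection{Semistable, stable and polystable points}

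We first compare the weights of the fixed points. Write $eB$ for the standard
flag, which lies in every $D_r$, and $w_0B=F(1)$ for the opposite flag.

\begin{lemma}\label{lem:weights}
Every fixed point of $D_r$ has weight at most $d_r(\chi)$. If $|2r-n|\le1$,
then $d_r(\chi)<0$. Moreover, $\wt(eB)<0<\wt(w_0B)$.
\end{lemma}

\begin{proof}
If $wB\in D_r$, then $w$ preserves $\{1,\ldots,r\}$. By the rearrangement
inequality, $\sum w(i)\chi_i$ is largest among such $w$ when $w=w_{K_r}$.

Let $|2r-n|\le1$ and choose $c$ with $\chi_r>c>\chi_{r+1}$. Then
\[
d_r(\chi)=\sum_i\Bigl(w_{K_r}(i)-\frac{n+1}2\Bigr)(\chi_i-c).
\]
Since $r\le\frac{n+1}2\le r+1$, no term is positive, and the term $i=r$ is
negative. Finally, $\wt(eB)\le d_{\lfloor n/2\rfloor}(\chi)<0$ and
$\wt(w_0B)=-\wt(eB)$.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $1\le r\le n-1$.
\begin{enumerate}
\item If $d_r(\chi)<0$, then $D_r\cap X^{ss}=\varnothing$, and every
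$x\in\Omega$ with $x_0\in D_r$ is stable.
\item If $d_r(\chi)\ge0$, then $D_r^\circ$ contains a polystable point.
\item The point $F(1+z^{\lceil n/2\rceil})$ is stable for every $\chi$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use \eqref{eq:HM} and Lemma~\ref{lem:weights} throughout.

(1) If $x\in D_r$, then $x_\infty\in D_r$, so $\wt(x_\infty)<0$. If
$x\in\Omega$ and $x_0\in D_r$, then $\wt(x_0)<0$, while $x_\infty=w_0B$ by
\eqref{eq:big}.

(2) The flag \eqref{eq:boundary} with $f=g=1$ is $w_{K_r}B$, and it equals
$x_\infty$ for every $x\in D_r^\circ$. If $d_r(\chi)=0$, this fixed point is
semistable. Suppose $d_r(\chi)>0$. The open cell $B^-B/B$ contains the point
$eB$ of the irreducible variety $D_r$, so it contains some $x\in D_r^\circ$.
Conjugation by $\lambda(t)$ contracts the lower unitriangular matrices to the
identity as $t\to0$. Hence $x_0=eB$, and $x$ is stable.

(3) Take $r=\lfloor n/2\rfloor$, $m=n-r$ and $x=F(1+z^m)$. The $r$-th space of
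$\lambda(t)x$ is spanned by $t^mz^j+z^{m+j}$ for $0\le j<r$. Thus $x_0\in D_r$,
and (1) applies.
\end{proof}

\subsection{The deep-chamber quotient}

\begin{theorem}\label{thm:deep}
If $d_r(\chi)<0$ for $1\le r\le n-1$, then
$X^{ss}=X^s=\Omega\setminus\{w_0B\}$ and
$X_\chi\cong\mathbb P(1,2,\ldots,n-1)$.
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:stab}(1), $X^{ss}\subseteq\Omega$. The fixed point $w_0B$ has
nonzero weight, so it is unstable. For any other $x\in\Omega$, formula
\eqref{eq:big} shows that $x_0\notin\Omega$, so $x$ is stable by
Lemma~\ref{lem:stab}(1). Thus $X_\chi$ is the quotient of
$\mathbb A^{n-1}\setminus\{0\}$ by the action \eqref{eq:big}, which is
$\mathbb P(1,2,\ldots,n-1)$.
\end{proof}

\section{Normality of the Quotient}

In this section $n\ge4$. We show that $X$ is normal away from the middle
divisors $D_2,\ldots,D_{n-2}$, and then that each middle divisor with
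$d_r(\chi)\ge0$ makes the quotient non-normal.

\subsection{Normality away from the middle divisors}

\begin{proposition}\label{prop:normal}
The variety $X\setminus(D_2\cup\cdots\cup D_{n-2})$ is normal.
\end{proposition}

\begin{proof}
This open set is the union of $\Omega$, $D_1^\circ$, $D_{n-1}^\circ$ and a cell
of codimension two. A local complete intersection that is regular in
codimension one is normal, and in particular reduced
\cite[Proposition~II.8.23]{Hart}. By Lemma~\ref{lem:irr}, it therefore suffices
to show that $\mathcal X$ is smooth at every
$V=\gamma B\in\Omega\cup D_1^\circ\cup D_{n-1}^\circ$. This holds if the
differential of $\Phi$ at $\gamma$ is surjective, that is, if
\[
[N,\mathfrak{gl}_n]+\gamma H\gamma^{-1}=\mathfrak{gl}_n .
\]

Suppose that $M\ne0$ is orthogonal to the left side under the trace form.
Orthogonality to the first summand says that $M$ commutes with $N$, so $M$ is
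multiplication by some nonzero $y\in R$. Orthogonality to the second says that
$yV_i\subseteq V_{i-2}$ for $2\le i\le n$. Taking $i=2$, we see that $V_2$
contains no unit, which excludes $\Omega$ and $D_1^\circ$. Taking $i=n$, we get
$z^{n-1}\in yR\subseteq V_{n-2}$. This excludes $D_{n-1}^\circ$, where
$z^{n-1}$ is the $(n-1)$-st vector of the basis \eqref{eq:boundary}.
\end{proof}

\subsection{A bounded invariant that is not regular}

Call a rational function on $X$ \emph{bounded near $x$} if it is defined and
bounded on the intersection of a dense open subset of $X$ with a classical open
neighborhood of $x$.

\begin{proposition}\label{prop:h}
Let $2\le r\le n-2$. There is a $G_0$-invariant rational function $h$ on $X$
such that, for every $x\in D_r^\circ$, the function $h$ is bounded near $x$ but
not regular at $x$.
\end{proposition}

\begin{proof}
Put $m=n-r$. The set $U=\{V\in X:V_r\oplus R_{<m}=R\}$ is a $G_0$-stable open
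neighborhood of $D_r$. For $V\in U$, the space $V_r$ contains a unique
polynomial of the form
\[
P_V=z^m+c_1z^{m-1}+\cdots+c_m=\prod_{i=1}^m(z-\rho_i).
\]
The $c_k$ are regular on $U$, and $c_k(\lambda(t)V)=t^kc_k(V)$. We will see
that $c_m$ is not identically zero, so
\[
h=\frac{c_1^m}{c_m}=\frac{(\rho_1+\cdots+\rho_m)^m}{\rho_1\cdots\rho_m}
\]
is an invariant rational function. Fix $x\in D_r^\circ$, given by $f$ and $g$
as in \eqref{eq:boundary}. Note that $P_x=z^m$.

\smallskip
\emph{The function $h$ is bounded near $x$.}
For $V$ near $x$, choose generators $a_V$ of $V_1$ and $g_V$ of the line
$V_{r+1}\cap R_{<m}$, continuously in $V$, with $a_x=z^m/f$ and $g_x=g$. The
vectors $a_V,\ldots,z^{r-1}a_V$ lie in $V_r$ and are independent for $V=x$, so
they form a basis of $V_r$ for $V$ near $x$. Since $P_V\in V_r$ and
$z^ra_V\in V_{r+1}=V_r\oplus\C g_V$, we can write
\[
P_V=a_Vf_V,\qquad a_VQ_V=-q_Vg_V\qquad\text{in }R,
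\]
with $f_V\in R_{<r}$, with $Q_V$ monic of degree $r$, and with $q_V\in\C$. Here
$f_V$ is continuous in $V$ and $f_x=f$. Thus $P_VQ_V\equiv-q_Vf_Vg_V$ modulo
$z^n$. The left side is monic of degree $n$ and the right side has smaller
degree, so
\begin{equation}\label{eq:factor}
P_VQ_V=z^n-q_Vf_Vg_V\qquad\text{in }\C[z].
\end{equation}

Let $V\to x$ within the dense open set $\Omega$. Then $a_V$ is a unit, so
$q_V\ne0$. Each root $\rho_i$ tends to $0$, so \eqref{eq:factor} gives
\[
\rho_i^n/q_V=f_V(\rho_i)\,g_V(\rho_i)\longrightarrow f(0)g(0)=1 .
\]
Hence the $\rho_i$ are nonzero for $V$ close to $x$, and
$|\rho_i/\rho_j|\to1$ for all $i,j$. Therefore $c_m(V)\neq0$ and
$\limsup|h(V)|\le m^m$.

\smallskip
\emph{The function $h$ is not regular at $x$.}
We reverse the construction. Let $C$ be any set of $m$ distinct $n$-th roots of
unity. For $s\ne0$, the roots of $z^n-s^nfg$, divided by $s$, are the roots of
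the monic polynomial $z^n-f(sz)g(sz)$, which tends to $z^n-1$ as $s\to0$. So
for small $s\ne0$ we can factor
\[
z^n-s^nfg=P_sQ_s,
\]
with $P_s$ and $Q_s$ monic of degrees $m$ and $r$, in such a way that the roots
of $P_s$, divided by $s$, tend to the elements of $C$. In particular
$P_s\to z^m$ and $P_s(0)\ne0$.

The unit $a=P_s/f$ of $R$ satisfies $aQ_s=-s^ng$. As $z^jQ_s$ is monic of
degree $r+j$, it follows that $F(a)$ is also the flag of the basis
\[
a,\ za,\ \ldots,\ z^{r-1}a,\ g,\ zg,\ \ldots,\ z^{m-1}g .
\]
This basis tends to \eqref{eq:boundary}, so $F(a)\to x$ as $s\to0$. The $r$-th
space of $F(a)$ contains $af=P_s$. Hence $P_{F(a)}=P_s$, and
\[
|h(F(a))|\longrightarrow\Bigl|\sum_{\xi\in C}\xi\Bigr|^m .
\]

It remains to see that this limit depends on $C$. Let $\zeta=e^{2\pi i/n}$ and
take $C=\{1,\zeta,\ldots,\zeta^{m-2},\xi\}$. Since $0<m-1<n$, the sum
$\sigma=1+\zeta+\cdots+\zeta^{m-2}$ is nonzero. There are $r+1\ge3$ choices for
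$\xi$, and the only point equidistant from three points of the unit circle is
$0$. So $|\sigma+\xi|$ takes at least two values.
\end{proof}

\subsection{The normality criterion}

The next lemma is a form of Riemann's extension theorem for the quotient.

\begin{lemma}\label{lem:extend}
Suppose that $X_\chi$ is normal. If a $G_0$-invariant rational function $h$ on
$X$ is bounded near a polystable point $x$, then $h$ is regular at $x$.
\end{lemma}

\begin{proof}
The stable locus is nonempty by Lemma~\ref{lem:stab}(3). By (Q2), therefore,
$h=\bar h\circ\pi$ for a rational function $\bar h$ on $X_\chi$. It suffices to
show that $\bar h$ is regular at $\pi(x)$.

Suppose not. By normality, $\pi(x)$ lies on a prime divisor $Z$ along which
$\bar h$ has a pole \cite[Proposition~II.6.3A]{Hart}. Then $1/\bar h$ is
regular and zero at all points of a dense open subset $Z'$ of $Z$. Let $Y$ be
the closure of $\pi^{-1}(Z')$ in $X^{ss}$; it is $G_0$-stable. By (Q1), the set
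$\pi(Y)$ is closed and contains $Z'$, so it contains $\pi(x)$. By (Q1) again,
$Y$ meets the closed orbit $G_0x$, and hence $x\in Y$. Thus every classical
neighborhood of $x$ contains a point at which $1/h$ is regular and zero. This
is impossible, because $h$ is bounded near $x$.
\end{proof}

\begin{theorem}\label{thm:normal}
For $n\ge4$, the following are equivalent:
\begin{enumerate}
\item $X_\chi$ is normal;
\item $d_r(\chi)<0$ for $2\le r\le n-2$;
\item every point of $X^{ss}$ is a normal point of $\Pet_n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Lemma~\ref{lem:stab}(1) and Proposition~\ref{prop:normal} give
$(2)\Rightarrow(3)$, and (Q3) gives $(3)\Rightarrow(1)$. Suppose that
$d_r(\chi)\ge0$ for some $2\le r\le n-2$. By Lemma~\ref{lem:stab}(2) there is a
polystable point $x\in D_r^\circ$. The invariant function of
Proposition~\ref{prop:h} is bounded near $x$ and not regular at $x$. By
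Lemma~\ref{lem:extend}, $X_\chi$ is not normal. This proves
$(1)\Rightarrow(2)$.
\end{proof}

\section{Smoothness of the Quotient}

For $n\ge4$, the stable point of Lemma~\ref{lem:stab}(3) gives a singularity
that all the quotients share.

\begin{theorem}\label{thm:smooth}
The variety $X_\chi$ is smooth if and only if $n\le3$.
\end{theorem}

\begin{proof}
If $n\le3$, then $|2r-n|\le1$ for every $r$. By Lemma~\ref{lem:weights} and
Theorem~\ref{thm:deep}, $X_\chi$ is a point or
$\mathbb P(1,2)\cong\mathbb P^1$.

Let $n\ge4$ and $m=\lceil n/2\rceil$, so that $2\le m\le n-2$. The point
$x=F(1+z^m)$ lies in $\Omega\cap X^s$. By (Q2) and \eqref{eq:big}, the quotient
$(\Omega\cap X^s)/G_0$ is open in both $X_\chi$ and
$\mathbb P(1,2,\ldots,n-1)$. So it suffices to show that the latter is singular
at the image of $x$.

Setting $a_m=1$ identifies the chart $a_m\ne0$ with $\operatorname{Spec}A$,
where $A$ is spanned by the monomials $\prod_{k\ne m}a_k^{j_k}$ such that $m$
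divides $\sum kj_k$. The image of $x$ is the origin. The cotangent space there
has a basis consisting of the nonconstant monomials of $A$ that are not
products of two nonconstant monomials of $A$. For each of the $n-2$ variables,
its least positive power lying in $A$ is such a monomial. So is
$a_1^{m-1}a_{m+1}$, because a divisor of it of degree $d$ has weight congruent
to $d$ modulo $m$. The cotangent space thus has dimension at least $n-1$,
whereas $\dim A=n-2$.
\end{proof}

\section{An Example and a Consequence}

\begin{example}
Let $n=6$, $r=2$ and $\chi=(5,4,3,2,0,-14)$, so that $d_2(\chi)=0$. The
polynomials
\[
z^4+s^2z^2+s^4\qquad\text{and}\qquad z^4-sz^3+s^3z-s^4
\]
both divide $z^6-s^6$. For either choice of $P_s$, the flags $F(P_s)$ with
$s\ne0$ form a $G_0$-orbit that tends to the polystable point $w_{K_2}B$ as
$s\to0$. The function $h=c_1^4/c_4$ equals $0$ on the first orbit and $-1$ on
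the second. Since $h$ is bounded near $w_{K_2}B$, the quotient is not normal.
\end{example}

We close by recovering \cite[Corollary~4.5]{GP}.

\begin{corollary}
If $n\le5$, then $X_\chi$ is normal for all $\chi$. If $n\ge6$, it is normal
for some $\chi$ and non-normal for others.
\end{corollary}

\begin{proof}
For $n\le3$ use Theorem~\ref{thm:smooth}. For $n=4,5$, every $r$ with
$2\le r\le n-2$ has $|2r-n|\le1$, so Lemma~\ref{lem:weights} and
Theorem~\ref{thm:normal} apply. For $n\ge6$, consider the dominant root-lattice
characters $\theta=(1,0,\ldots,0,-1)$ and $\eta=(1,\ldots,1,1-n)$. The linear
forms $d_r$ satisfy $d_r(\theta)=-1$ for all $r$ and $d_2(\eta)=n(n-5)/2>0$. By
Theorem~\ref{thm:normal}, for any $\chi$ and large $k$, the quotient
$X_{\chi+k\theta}$ is normal and $X_{\chi+k\eta}$ is not.
\end{proof}

\end{document}
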